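\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\sn}{\mathfrak{p}}
\newcommand{\bH}{\boldsymbol{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stable networks in H\"older spaces]{Stable neural networks in H\"older spaces: Regularity, sharp convergence rates and arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

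\begin{abstract}
We consider fully connected neural networks with symmetric $\alpha$-stable weights and a $\lambda$-H\"older activation function of sublinear growth. For every $\alpha\in(0,2)$, every input dimension and any number $L$ of hidden layers, we show that the networks converge to their infinite-width limit in the H\"older spaces of all orders below $\lambda^L$, and that this threshold is optimal. Convergence in the Sobolev-Slobodeckij spaces $W^{s,p}$, obtained by Soto for $d/(d+s)<p<\alpha$, follows for all $p>0$. The convergence has a polynomial rate whose exponent does not depend on the dimension. For one hidden layer and a bounded activation, the exponent in the bounded Lipschitz metric over $C^s$ is $\min\{1,\,1/\alpha-1/2,\,(1-s)/\max(\alpha,s)\}$, and we prove that none of the three terms can be improved. The same upper bounds hold for Bayesian posteriors with Lipschitz likelihoods.
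\end{abstract}

\maketitle

\section{Introduction}

Neal \cite{Neal} observed that a wide random neural network with finite-variance weights is close to a Gaussian process, and suggested stable weights as a way to obtain limits in which individual neurons remain visible. The Gaussian limit is by now understood at the level of random functions, both qualitatively \cite{Hanin} and with rates of convergence \cite{EMS,FHMNP,BGRS,WAG}.

Much less is known about the stable limit, although heavy-tailed networks are in use as priors for inverse problems with edges \cite{LDS}. A functional limit theorem in spaces of low integrability was proved by Soto \cite{Soto}, and the problem of quantitative approximation in the heavy-tailed case is raised in \cite{BGRS}. In this paper we determine the H\"older regularity of the limit and prove functional convergence with rates.

Sections \ref{ss:stable} and \ref{ss:model} introduce the tools, the model and the earlier results. Our theorems are stated in Section \ref{ss:results}, and Section \ref{ss:structure} is a guide to the proofs.

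\subsection{Stable distributions and their series representation}\label{ss:stable}

Fix $\alpha\in(0,2)$. We write $\mathcal S_\alpha(\sigma)$ for the law with characteristic function $\exp(-\sigma^\alpha|\theta|^\alpha)$. For $\sigma>0$ it has a positive continuous density comparable to $(1+|x|)^{-1-\alpha}$. A general reference is \cite{ST}.

Fix also $\sigma_v>0$. Let $\xi_1,\xi_2,\dots$ be independent standard exponential variables, and put
\[
 \Gamma_j=\xi_1+\dots+\xi_j,\qquad A_j=c_*\Gamma_j^{-1/\alpha},\qquad c_*=\sqrt2\,\sigma_v\,\Gamma(1-\alpha/2)^{-1/\alpha}.
\]
The \emph{amplitudes} $A_j$ form a Poisson process with on average $(c_*/z)^\alpha$ points above $z>0$. For $r>\alpha$, Campbell's formula shows that $S_r:=\sum_jA_j^r$ has Laplace transform $\exp(-c_*^\alpha\Gamma(1-\alpha/r)z^{\alpha/r})$. Thus $S_r$ is positive and $(\alpha/r)$-stable, and
\begin{equation}\label{eq:Sr}
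 \E[S_r^{p/r}]<\infty\qquad\text{for }0<p<\alpha<r.
\end{equation}
The letter $g$, with or without indices, always denotes independent standard Gaussian variables. If the $Z_j$ are i.i.d., independent of $(A_j,g_j)_j$, and $\E|Z_1|^\alpha<\infty$, the same formula gives the LePage representation
\begin{equation}\label{eq:lepage}
 \sum_j A_jg_jZ_j\sim\mathcal S_\alpha\bigl(\sigma_v(\E|Z_1|^\alpha)^{1/\alpha}\bigr).
\end{equation}
In particular $Rg\sim\mathcal S_\alpha(\sigma_v)$ for $R:=S_2^{1/2}$. The variable $R$ has a positive density on $(0,\infty)$, and the series expansion of one-sided stable densities \cite[Section XVII.6]{Feller} yields
\begin{equation}\label{eq:tail}
 \P(R>z)=(c_*/z)^\alpha\bigl(1+O(z^{-\alpha})\bigr)\qquad\text{as }z\to\infty.
\end{equation}

\subsection{The model and earlier work}\label{ss:model}

Until Section \ref{se:deep} the network has one hidden layer:
\[
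 f^H=H^{-1/\alpha}\sum_{j=1}^Hv_jY_j+b,\qquad Y_j(x)=\varphi(u_j^\intercal x+a_j),\quad x\in\R^d.
\]
The $v_j$, the coordinates of the $u_j$, the $a_j$ and $b$ are independent and symmetric $\alpha$-stable, with scales $\sigma_v,\sigma_u,\sigma_a>0$ and $\sigma_b\ge0$. We drop the index for a generic copy. As in \cite{Soto}, we assume throughout that there are $\lambda\in(0,1]$ and $\beta\in[0,1)$ with
\begin{equation}\label{eq:phi}
 |\varphi(x)-\varphi(y)|\le C_\varphi
 \begin{cases}|x-y|^\lambda&\text{if }|x-y|<1,\\ |x-y|^\beta&\text{if }|x-y|\ge1.\end{cases}
\end{equation}

The finite-dimensional distributions of $f^H$ converge to those of an $\alpha$-stable process $f^\infty$; see \cite{DL} for shallow and \cite{FFP,JLLY} for deep networks. The paper \cite{FFP} also gives rates at a fixed finite set of inputs. For jointly growing widths these depend on the depth and on the number of inputs.

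The closest result to ours is \cite[Theorem 1.1]{Soto}. It states that for a smooth bounded domain $\cU$, the laws of $f^H$ converge weakly on $W^{s,p}(\cU)$ when
\begin{equation}\label{eq:old}
 0<s<\lambda\qquad\text{and}\qquad d/(d+s)<p<\alpha .
\end{equation}
Deep networks are covered there when $\lambda=1$. Continuity of $f^\infty$ is obtained only for $d=1$ and $\alpha\lambda>1$, with H\"older exponents below $\lambda-1/\alpha$. Whether $p<\alpha$ is needed is left open in \cite[Remark 1.4 (ii)]{Soto}, where it is expected that $sp$ cannot in general exceed $\alpha\lambda$.

\subsection{Main results and discussion}\label{ss:results}

We work on $K=[-1,1]^d$. This covers all bounded sets of inputs, since a dilation only changes $\sigma_u$. Let $\|f\|_0=\sup_K|f|$, and for $0<s\le1$ let
\[
 [f]_s=\sup_{x\ne y\in K}\frac{|f(x)-f(y)|}{|x-y|^s},\qquad \|f\|_s=\|f\|_0+[f]_s .
\]
Write $C^s$ for the continuous functions with $\|f\|_s<\infty$, so that $C^1$ here means Lipschitz. For $s<1$, let $c^s$ be the closure of the smooth functions in $C^s$. This is a separable Banach space, and $c^0=C(K)$. For random elements $f,f'$ of $c^s$, or their laws, put
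\[
 \dist_s(f,f')=\sup\bigl\{|\E\Phi(f)-\E\Phi(f')| : \Phi\colon c^s\to[-1,1]\text{ is $1$-Lipschitz}\bigr\}.
\]
This bounded Lipschitz distance metrizes weak convergence \cite[Theorem 11.3.3]{Dudley}.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,2)$, $d\in\N$ and $0\le s<\lambda$. Put $\eta=s\vee\beta$ and
\[
 \kappa=\min\Bigl\{1,\ \frac1\alpha-\frac12,\ \frac{1-\eta}{\alpha\vee\eta}\Bigr\}.
\]
\begin{enumerate}[(i)]
\item The process $f^\infty$ has a version with sample functions in $c^s$, and for $0<p<\alpha$,
\[
 \sup_{H\in\N\cup\{\infty\}}\E\|f^H\|_s^p<\infty .
\]
\item For every $\epsilon>0$ there is a constant $C$ such that
\[
 \dist_s(f^H,f^\infty)\le CH^{-\kappa+\epsilon}\qquad\text{for all }H\in\N.
\]
If $\eta<\alpha/2$ and $\alpha\neq2/3$, this holds with $\epsilon=0$.
\item The laws of $f^H$ converge weakly to that of $f^\infty$ on $c^s$. If $s>0$, they also converge on $W^{s,p}(\cU)$ for every bounded open $\cU\subset\R^d$ and every $p\in(0,\infty)$.
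\end{enumerate}
\end{theorem}

Each of the three terms in $\kappa$ corresponds to a lower bound.

\begin{theorem}\label{th:lower}
Let $\alpha\in(0,2)$, $d\in\N$ and $0\le s<\lambda\le1$. The following bounds hold for some $c>0$ and all large $H$.
\begin{enumerate}[(i)]
\item If $\varphi$ is not constant, then $\dist_s(f^H,f^\infty)\ge c/H$. Moreover, $f^\infty$ is almost surely not Lipschitz on $K$.
\item If $\varphi$ is bounded, not constant, and has a bounded second derivative, then
\[
 \dist_s(f^H,f^\infty)\ge cH^{-(1-s)/(\alpha\vee s)}.
\]
\item For every $\epsilon>0$ there is a bounded $\lambda$-H\"older activation for which
\[
 \dist_s(f^H,f^\infty)\ge cH^{-(1/\alpha-1/2)-(\lambda-s)/d-\epsilon}.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{th:bayes} transfers the upper bounds to posteriors. Theorem \ref{th:deep} treats $L$ hidden layers, for all $\alpha$ and $\lambda$. It gives convergence in $c^s$ in the optimal range $s<\lambda^L$, at a rate that is polynomial in the smallest width.

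\begin{remark}
Theorem \ref{th:main} removes both restrictions on $p$ in \eqref{eq:old}, the resulting restriction on $\alpha$, and the assumption on the boundary. In particular there is no barrier at $sp=\alpha\lambda$. For example, the limit of Cauchy networks with $\varphi=\tanh$ is H\"older continuous of every order below $1$, in every dimension. The apparent jumps in simulations are therefore steep but continuous transitions.
\end{remark}

\begin{remark}
Let $\varphi$ be bounded, so that $\beta=0$ and $\eta=s$.
\begin{enumerate}[(i)]
\item Letting $\lambda\downarrow s$ in Theorem \ref{th:lower}, we see that for each $(\alpha,s,d)$, no exponent larger than $\kappa$ is valid for all activations admitted by Theorem \ref{th:main}. Letting $d\to\infty$, we see that for each $(\alpha,s,\lambda)$, no larger exponent is valid in all dimensions.
\item For $\tanh$ itself, $\dist_s(f^H,f^\infty)=H^{-\kappa+o(1)}$ in every dimension if $s\ge\alpha/2$ or $\alpha\le2/3$. If $\alpha<2/3$, then $\dist_0(f^H,f^\infty)$ has exact order $1/H$ for every non-constant bounded H\"older activation.
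\item For $\alpha>2/3$, $s<\alpha/2$ and fixed $(\lambda,d)$, we only locate the worst-case exponent between $\kappa$ and $\kappa+(\lambda-s)/d$. We also do not claim that the dependence on $\beta$ for unbounded activations, or the rates for deep networks, are optimal.
\end{enumerate}
\end{remark}

\begin{remark}
Several of our tools are classical. The approach to stable limits through order statistics is due to LePage, Woodroofe and Zinn \cite{LWZ}; for quantitative work on LePage series see \cite{BGP,DN}. The study of stable sample paths through conditionally Gaussian series goes back to Marcus and Pisier \cite{MP}, see also \cite{BL}, and Theorem \ref{th:main} (i) is an application of that method. Conditional Gaussianity was used for inference with stable networks in \cite{LB}. Metric entropy, which enters Theorem \ref{th:lower} (iii), is a standard source of lower bounds in network approximation \cite{SX}. The coupling in Section \ref{se:deep} is motivated by the locally tree-like structure of heavy-tailed matrices \cite{BCC}.
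\end{remark}

\subsection{Structure of the paper and notation}\label{ss:structure}

Theorems \ref{th:main} and \ref{th:lower} are proved in Sections \ref{se:upper} and \ref{se:lower}. Posteriors are the subject of Section \ref{se:bayes}, and deep networks that of Section \ref{se:deep}. Appendix \ref{ap:holder} contains the facts on H\"older spaces that we need, and Appendix \ref{ap:aux} two Gaussian estimates.

We write $X\lesssim X'$ if $X\le CX'$, and $X\approx X'$ if the reverse bound also holds. The constant may depend on $d$, $\alpha$, $\varphi$, the depth, the scales and any exponents that have been fixed. It never depends on the widths or on summation indices. Minimum and maximum are denoted by $\wedge$ and $\vee$.

\section{Sample regularity and rates of convergence}\label{se:upper}

An increment of $f^H$ has moments only of orders below $\alpha$. The H\"older norm of a single neuron, however, has a moment of order \emph{above} $\alpha$. Indeed, \eqref{eq:phi} gives $|\varphi(x)|\lesssim1+|x|^\beta$ and $|\varphi(x)-\varphi(y)|\lesssim|x-y|^\theta+|x-y|^{\theta\vee\beta}$ for $0<\theta\le\lambda$. Hence
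\begin{equation}\label{eq:comp}
 \|\varphi(f)\|_{\theta t}\lesssim(1+\|f\|_t)^{\theta\vee\beta}\qquad(0<\theta\le\lambda,\ 0<t\le1).
\end{equation}
Applying this to the Lipschitz function $f(x)=u^\intercal x+a$, we get
\begin{equation}\label{eq:neuron}
 \E\|Y\|_t^r<\infty\qquad\text{if }0<t\le\lambda\text{ and }r(t\vee\beta)<\alpha .
\end{equation}
The two propositions of this section use no other information about the neurons, so we state them for general random functions.

\begin{proposition}\label{pr:moment}
Let $0\le s<t\le1$ and $0<p<\alpha<r\le2$. Let $(X_j)$ be a sequence of random elements of $C(K)$, independent of $(A_j,g_j,v_j)_j$, with $\sup_j\E\|X_j\|_t^r\le M<\infty$. Then $\sum_jA_jg_jX_j$ converges almost surely in $c^s$, and
\[
 \E\Bigl\|\sum_jA_jg_jX_j\Bigr\|_s^p+\sup_{H}\E\Bigl\|H^{-1/\alpha}\sum_{j\le H}v_jX_j\Bigr\|_s^p\lesssim M^{p/r}.
\]
\end{proposition}

\begin{remark}
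The $X_j$ may depend on each other. This will matter for deep networks.
\end{remark}

\begin{proof}
Given $A=(A_j)$, the sum $\sum_jA_j^r\|X_j\|_t^r$ has expectation at most $MS_r$, so it is almost surely finite. Lemma \ref{le:gauss}, applied conditionally on $A$ and $(X_j)$, gives the convergence and the bound
\[
 \E\Bigl[\Bigl\|\sum_jA_jg_jX_j\Bigr\|_s^r\Bigm|A\Bigr]\lesssim MS_r.
\]
The first estimate follows from Jensen's inequality and \eqref{eq:Sr}.

For the second, write $v_j=R_jg_j$ with independent copies $R_j$ of $R$, and argue in the same way with $H^{-r/\alpha}\sum_{j\le H}R_j^r$ in place of $S_r$. Since $R^r\le S_r$ and $S_r$ is strictly $(\alpha/r)$-stable, this variable is stochastically dominated by $S_r$.
\end{proof}

Next we compare the amplitudes of the finite sum with those of the series. Put
\[
 \delta_j=1\wedge\frac{2(j+\Gamma_j)}H,\qquad M_j=(j\wedge\Gamma_j)^{-1/\alpha}.
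\]

\begin{lemma}\label{le:amplitudes}
There are functions $B_j\geq 0$ of $(\Gamma_k)_k$, with $B_j=0$ for $j>H$, such that $(B_j)_{j\le H}$ is distributed as the decreasing rearrangement of $(H^{-1/\alpha}R_j)_{j\le H}$, and for all $j\in\N$,
\[
 |A_j-B_j|\lesssim\delta_jM_j,\qquad \bigl\|N(0,A_j^2)-N(0,B_j^2)\bigr\|_{\mathrm{TV}}\lesssim\delta_j .
\]
The implicit constants are deterministic.
\end{lemma}

\begin{proof}
Define the decreasing function $Q$ on $(0,\infty)$ by $\P(R>Q(z))=1-e^{-z}$. Then $Q(\xi_1)$ has the law of $R$. By \eqref{eq:tail},
\[
 Q(z)=c_*z^{-1/\alpha}(1+O(z))\quad\text{on }(0,1],\qquad Q(z)\lesssim(z\wedge1)^{-1/\alpha}\quad\text{on }(0,\infty).
\]
By R\'enyi's representation \cite{Renyi}, the variables $E_j=\sum_{k\le j}\xi_k/(H-k+1)$, $j\le H$, are distributed as the increasing order statistics of $H$ standard exponentials. We take $B_j=H^{-1/\alpha}Q(E_j)$ for $j\le H$.

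Since $HE_j\ge\Gamma_j$ for $j\le H$, we have $A_j+B_j\lesssim M_j$ for all $j$. This settles the case $\delta_j=1$. If $\delta_j<1$, then $j<H/2$, so
\[
 \Gamma_j\le HE_j\le\Gamma_j(1+2j/H)\qquad\text{and}\qquad E_j\le2\Gamma_j/H\le\delta_j .
\]
It follows that $B_j/A_j=(\Gamma_j/(HE_j))^{1/\alpha}(1+O(E_j))=1+O(\delta_j)$. This gives both claims, because $\|N(0,1)-N(0,z^2)\|_{\mathrm{TV}}\lesssim|z-1|$ for $z\ge0$.
\end{proof}

For small $\alpha$, the largest terms are too heavy-tailed to be compared efficiently in norm. We compare those in total variation, and only the remaining ones in norm.

\begin{proposition}\label{pr:rate}
In the setting of Proposition \ref{pr:moment}, suppose that the $X_j$ are i.i.d. Put $\bar r=r\vee1$ and $T_m=\sum_{j\ge1}j^{-r/\alpha}(1\wedge (j/H))^m$. Then, with a constant depending also on $M$,
\[
 \dist_s\Bigl(H^{-1/\alpha}\sum_{j\le H}v_jX_j,\ \sum_jA_jg_jX_j\Bigr)\lesssim T_1+T_{\bar r}^{1/\bar r}.
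\]
\end{proposition}

\begin{proof}
Put $z_j=1\wedge(M_j\|X_j\|_t)$. We first check that
\begin{equation}\label{eq:dz}
 \E[\delta_j^mz_j^r]\lesssim j^{-r/\alpha}(1\wedge (j/H))^m\qquad\text{for }0\le m\le2 .
\end{equation}
We have $\delta_j\le2(1\wedge (j/H))(1+\Gamma_j/j)$. For the finitely many $j\le2r/\alpha+1$, it is enough to use $z_j\le1$. For the other $j$, use
\[
 z_j^r\le j^{-r/\alpha}(1\vee (j/\Gamma_j))^{r/\alpha}\|X_j\|_t^r ,
\]
the independence of $X_j$ and $\Gamma_j$, and the Cauchy-Schwarz inequality. The moments $\E(\Gamma_j/j)^y=j^{-y}\Gamma(j+y)/\Gamma(j)$ with $y=4$ and $y=-2r/\alpha$ are bounded over these $j$, so \eqref{eq:dz} follows.

Let $\cF$ be generated by $(\Gamma_j,X_j)_j$, and let $J=\{j:M_j\|X_j\|_t>1\}$. This set is $\cF$-measurable, and it is almost surely finite by \eqref{eq:dz} with $m=0$. Consider
\[
 Z=\sum_jA_jg_jX_j,\qquad Z'=\sum_{j\in J}A_jg_jX_j+\sum_{j\notin J}B_jg_jX_j,\qquad Z''=\sum_jB_jg_jX_j .
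\]
The pairs $(g_j,X_j)$ are i.i.d.\ and independent of the amplitudes, so $Z''$ has the law of $H^{-1/\alpha}\sum_{j\le H}v_jX_j$.

Given $\cF$, the sums $Z'$ and $Z''$ have independent Gaussian coefficients, whose laws differ only for $j\in J$. By Lemma \ref{le:amplitudes}, the total variation distance between their conditional laws is
\[
 \lesssim\sum_{j\in J}\delta_j\le\sum_j\delta_jz_j^r .
\]
On the other hand, Lemmas \ref{le:gauss} and \ref{le:amplitudes} give
\[
 \E\bigl[\|Z-Z'\|_s^{\bar r}\bigm|\cF\bigr]\lesssim\sum_{j\notin J}\bigl(\delta_jM_j\|X_j\|_t\bigr)^{\bar r}\le\sum_j\delta_j^{\bar r}z_j^r .
\]
Taking expectations and using \eqref{eq:dz}, we obtain $\dist_s(Z',Z'')\lesssim T_1$ and $\dist_s(Z,Z')\le\E\|Z-Z'\|_s\lesssim T_{\bar r}^{1/\bar r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take any $r\in(\alpha,2]$ with $r\eta<\alpha$, and then $t\in(s,\lambda)$ with $r(t\vee\beta)<\alpha$. By \eqref{eq:neuron}, Propositions \ref{pr:moment} and \ref{pr:rate} apply to $X_j=Y_j$. We define
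\begin{equation}\label{eq:limit}
 f^\infty=\sum_jA_jg_jY_j+b .
\end{equation}
Proposition \ref{pr:moment} proves (i) for this process, and the convergence in (ii) will identify it as a version of the finite-dimensional limit.

Put $\theta=r/\alpha-1>0$. Splitting the sum at $j=H$ gives $T_m\lesssim H^{-(\theta\wedge m)}$, with an extra factor $\log(2H)$ if $\theta=m$. Adding the independent bias does not increase $\dist_s$. So up to a logarithmic factor, $\dist_s(f^H,f^\infty)\lesssim H^{-(1\wedge(\theta/\bar r))}$.

The quotient $\theta/\bar r$ is continuous and increasing in $r$. It equals $1/\alpha-1/2$ at $r=2$, and if $\eta>0$ it equals $(1-\eta)/(\alpha\vee\eta)$ at $r=\alpha/\eta$. Letting $r$ increase to $2\wedge(\alpha/\eta)$ proves the bound in (ii). If $\eta<\alpha/2$, we may take $r=2$. Then $T_1\lesssim H^{-\kappa}$, and $T_2$ carries a logarithm only if $\alpha=2/3$.

Weak convergence on $c^s$ follows. For the rest of (iii) we may assume $\cU\subset K$. We then use the convergence on $c^t$ for some $t\in(s,\lambda)$, together with the embedding \eqref{eq:embed}.
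\end{proof}

\section{Lower bounds}\label{se:lower}

The limit is at least as rough as its roughest term. This is the content of the following form of L\'evy's inequality, cf.\ \cite[Proposition 2.3]{LT}.

\begin{lemma}\label{le:levy}
Let $\sn\colon C(K)\to[0,\infty]$ be a Borel measurable seminorm. Then for $\delta>0$,
\[
 \P(\sn(f^\infty)>\delta)\ge\tfrac12\bigl(1-\exp(-c_0\,\delta^{-\alpha}\,\E[\sn(Y)^\alpha])\bigr),\qquad c_0=c_*^\alpha\,\E|g|^\alpha .
\]
\end{lemma}

\begin{proof}
The number of $j$ with $\sn(A_jg_jY_j)>\delta$ is Poisson distributed with mean $c_0\delta^{-\alpha}\E[\sn(Y)^\alpha]$, which may be infinite. If such indices exist, change the sign of $g_j$ at the first one. This transformation preserves the joint law, and it changes \eqref{eq:limit} by a function of seminorm greater than $2\delta$. So one of the two sums has seminorm greater than $\delta$.
\end{proof}

Below, $\mathbf e$ is the first coordinate vector and $\bar u=u^\intercal\mathbf e$.

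\begin{proof}[Proof of Theorem \ref{th:lower} (i)]
The variable $Z=\sigma_v^\alpha|\varphi(a)|^\alpha$ is integrable, and it is not degenerate because $\varphi$ is continuous and not constant. Put $Z_0=Z-\E Z$. By stability and \eqref{eq:lepage},
\[
 \E\cos f^H(0)-\E\cos f^\infty(0)=e^{-\sigma_b^\alpha-\E Z}\bigl((\E e^{-Z_0/H})^H-1\bigr).
\]
Since $e^{-z}-1+z\gtrsim z^2\wedge1$ on $\R$, we have $\E e^{-Z_0/H}-1\gtrsim H^{-2}\E[Z_0^2\wedge1]$. The right-hand side above is therefore $\gtrsim1/H$.

Next choose $y,y'$ with $\varphi(y)\ne\varphi(y')$. If $|a|\le1$ and $|\bar u|\ge1+|y|+|y'|$, then evaluating $Y$ at $(y-a)\mathbf e/\bar u$ and $(y'-a)\mathbf e/\bar u$ shows that $[Y]_1\gtrsim|\bar u|$. Hence $\E[[Y]_1^\alpha]=\infty$, and Lemma \ref{le:levy} gives $\P([f^\infty]_1=\infty)\ge1/2$. A stable law gives every Borel linear subspace probability $0$ or $1$ \cite{DK}, so this probability is $1$.
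\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower} (ii)]
We look for neurons that are steeper than those of $f^H$. For large $N$, let
\[
 \sn(f)=N^s\sup_{|z|\le1/2}\bigl|f((z+1/N)\mathbf e)-2f(z\mathbf e)+f((z-1/N)\mathbf e)\bigr|\le4\|f\|_s .
\]
Take $\delta\in[N^{s-1},1]$ and put $\vartheta=\delta^{-\alpha}N^{-\alpha(1-s)}\le1$. The function $(\delta\wedge\sn)/4$ is admissible in the definition of $\dist_s$.

As $\varphi$ is continuous and not affine, there are $y\in\R$ and a non-degenerate compact interval $I\subset(0,\infty)$ such that $|\varphi(y+\tau)-2\varphi(y)+\varphi(y-\tau)|\gtrsim1$ for $\tau\in I$. The event $\{|a|\le1,\ \bar u/N\in I\}$ has probability $\gtrsim N^{-\alpha}$. On it, the choice $z=(y-a)/\bar u$ gives $\sn(Y)\gtrsim N^s$. By Lemma \ref{le:levy},
\[
 \E[\delta\wedge\sn(f^\infty)]\gtrsim\delta\vartheta .
\]

In the other direction, $\sn(Y)\lesssim N^{s-2}\bar u^2$. Conditioning on $v$ gives $\P(|v|\bar u^2>z)\lesssim z^{-\alpha/2}$. Since $\alpha/2<1$, subadditivity yields
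\[
 \E[\delta\wedge\sn(f^H)]\lesssim H\int_0^\delta\bigl(zH^{1/\alpha}N^{2-s}\bigr)^{-\alpha/2}\ud z\approx\delta\,(\vartheta HN^{-\alpha})^{1/2}.
\]
The constants in these two bounds do not depend on $N$ or $\delta$. Thus $\dist_s(f^H,f^\infty)\gtrsim\delta\vartheta$ whenever $HN^{-\alpha}/\vartheta$ is below a small constant.

Let $C$ be a large constant. If $s\le\alpha$, take $N=CH^{1/\alpha}$ and $\delta=N^{s-1}$, so that $\vartheta=1$ and $\delta\vartheta\approx H^{-(1-s)/\alpha}$. If $s>\alpha$, take $N=CH^{1/(\alpha s)}$ and $\delta=1$, so that $HN^{-\alpha}/\vartheta=C^{-\alpha s}$ and $\delta\vartheta\approx H^{-(1-s)/s}$.
\end{proof}

For the last part, we show that the small terms of \eqref{eq:limit} spread the law of $f^\infty$ over more functions than $H$ neurons can describe. We use the Weierstrass functions
\begin{equation}\label{eq:weier}
 \varphi_\mu(z)=\sum_{k\ge0}2^{-k\mu}\cos(2^kz).
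\end{equation}
They are bounded, and $\lambda$-H\"older if $\mu>\lambda$ or $\mu=\lambda<1$.

\begin{proof}[Proof of Theorem \ref{th:lower} (iii)]
Fix $\mu>\lambda$, $\zeta>0$ and an integer $m>\mu+d$. Let $\varphi=\varphi_\mu$, $n=\lceil H^{1+\zeta}\rceil$ and $N=n^{1/d}$, with $H$ so large that $N\ge2m$. Write $\Delta f(x)=f(x+\mathbf e/N)-f(x)$ and $D=[-1/2,1/2]^d$, and define $Tf=N^\mu\Delta^mf\in L^2(D)$. In this proof $\|\cdot\|$ is the norm of $L^2(D)$. Note that
\begin{equation}\label{eq:T}
 \|Tf\|\lesssim N^{\mu-s}\|f\|_s\qquad\text{and}\qquad\|Tf\|\lesssim N^\mu\|f\|_0 .
\end{equation}

\emph{Step 1: almost orthogonal neurons.} Let $\nu$ be the uniform law on $\{1\le|u|<2\}\times[0,2\pi]$. Suppose for the moment that $(u,a)\sim\nu$, and let $Z=N^\mu\Delta^mY$ on $\R^d$. Then
\[
 |Z(x)|\lesssim N^\mu\sum_k2^{-k\mu}(1\wedge(2^k/N))^m\lesssim1 .
\]
Averaging over $a$ gives $\E[Y(x)Y(y)]=\frac12\sum_k4^{-k\mu}\,\E\cos(2^ku^\intercal(x-y))$. Hence $\E[Z(x)Z(y)]=\psi(x-y)$, where $\psi(x)=\int e^{i\omega^\intercal x}\Psi(\omega)\ud\omega$ and
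\[
 \Psi(\omega)\approx N^{2\mu}\,|e^{i\omega_1/N}-1|^{2m}\,|\omega|^{-2\mu-d}\,\mathbf 1(|\omega|\ge1).
\]
The region $\{\omega_1\ge N,\ |\omega|\le2N\}$ shows that $\psi(0)\gtrsim1$. By Plancherel's theorem,
\[
 \int_{\R^d}\psi^2\lesssim N^{4\mu}\int_{\R^d}(1\wedge(|\omega|/N))^{4m}|\omega|^{-4\mu-2d}\ud\omega\lesssim N^{-d}=1/n .
\]
For an independent copy $Z'$ of $Z$, we conclude that
\begin{equation}\label{eq:orth}
 \|Z\|\lesssim1,\qquad\E\|Z\|^2\gtrsim1,\qquad\E\langle Z,Z'\rangle^2=\int_{D\times D}\psi(x-y)^2\ud x\ud y\lesssim1/n .
\end{equation}

\emph{Step 2: small balls for the limit.} The actual law of $(u,a)$ has a positive continuous density, so it dominates $\theta\nu$ for some $\theta\in(0,1)$. We may thus attach Bernoulli$(\theta)$ labels $\chi_j$ to the neurons in \eqref{eq:limit}, so that the triples $(u_j,a_j,\chi_j)$ are i.i.d.\ and $(u_j,a_j)\sim\nu$ given $\chi_j=1$. Let $\cF$ be generated by these triples and the amplitudes, and put
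\[
 \Sigma=\sum_{j\le n}\chi_j\,TY_j\otimes TY_j .
\]
By \eqref{eq:orth}, $\tr\Sigma$ has mean $\gtrsim n$ and variance $\lesssim n$, while $\E\tr(\Sigma^2)\lesssim n$. For large $n$, the inequalities of Chebyshev and Markov therefore give an event $\Omega_0\in\cF$ of probability at least $3/4$ on which
\[
 \tr\Sigma\gtrsim n,\qquad\tr(\Sigma^2)\lesssim n,\qquad A_n\gtrsim n^{-1/\alpha}.
\]
Given $\cF$, the vector $Tf^\infty$ is centered Gaussian with covariance at least $A_n^2\Sigma$. So it is distributed as the sum of an $N(0,A_n^2\Sigma)$ vector and an independent vector. By Lemma \ref{le:ball}, there are $c_1,c_2>0$ such that, with $\varrho=c_1n^{1/2-1/\alpha}$,
\begin{equation}\label{eq:small}
 \P\bigl(\Omega_0\cap\{\|Tf^\infty-z\|\le\varrho\}\bigr)\le e^{-c_2n}\qquad\text{for all }z\in L^2(D).
\end{equation}

\emph{Step 3: counting finite networks.} With probability $1-O(1/H)$, all $(d+2)H$ coordinates of $(v_j,u_j,a_j)_{j\le H}$ lie in $[-H^{2/\alpha},H^{2/\alpha}]$. Rounding them to multiples of $H^{-k}$ then changes $f^H$ uniformly by $O(H^{1+1/\alpha-k\lambda})$. Also, $Tf^H$ does not depend on $b$. Taking $k$ to be a large constant and using \eqref{eq:T}, we obtain a deterministic set $\mathcal N\subset L^2(D)$ with
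\[
 \log\#\mathcal N\lesssim H\log H\qquad\text{and}\qquad\P\bigl(\operatorname{dist}(Tf^H,\mathcal N)>\varrho/2\bigr)=O(1/H).
\]
Since $H\log H=o(n)$, a union bound in \eqref{eq:small} gives $\P(\operatorname{dist}(Tf^\infty,\mathcal N)>\varrho)\ge3/4-o(1)$. By \eqref{eq:T}, a small constant multiple of
\[
 f\mapsto N^{s-\mu}\min\bigl\{\varrho/2,\ (\operatorname{dist}(Tf,\mathcal N)-\varrho/2)_+\bigr\}
\]
is an admissible test function. Hence $\dist_s(f^H,f^\infty)\gtrsim N^{s-\mu}\varrho\approx n^{-(1/\alpha-1/2)-(\mu-s)/d}$. It remains to choose $\mu-\lambda$ and $\zeta$ small in terms of $\epsilon$.
\end{proof}

\section{Convergence of Bayesian posteriors}\label{se:bayes}

Suppose that we observe $y=\mathcal G(f)+\varepsilon\in\R^M$, where the noise $\varepsilon$ is independent of $f$ and has density $\rho$. With the law of $f^H$ as the prior, the posterior is given by
\[
 \pi^H(\Phi)=\frac{\gamma^H(\Phi)}{\gamma^H(1)},\qquad\gamma^H(\Phi)=\E\bigl[\Phi(f^H)\,\rho(y-\mathcal G(f^H))\bigr].
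\]

\begin{theorem}\label{th:bayes}
Let $0\le s<\lambda$, let $\mathcal G\colon c^s\to\R^M$ be continuous, and let $\rho$ be bounded and continuous. Assume that $\gamma^\infty(1)>0$, as is the case if $\rho>0$. Then $\pi^H$ is defined for large $H$ and converges weakly to $\pi^\infty$ on $c^s$. If moreover $f\mapsto\rho(y-\mathcal G(f))$ is Lipschitz on $c^s$, then
\[
 \dist_s(\pi^H,\pi^\infty)\lesssim\dist_s(f^H,f^\infty)\lesssim H^{-\kappa+\epsilon}
\]
for every $\epsilon>0$, with constants depending also on $y$, $\mathcal G$ and $\rho$.
\end{theorem}

\begin{remark}
Point evaluations are continuous on $c^s$. Together with \eqref{eq:embed}, this shows that the forward operators of \cite[Theorem 3.2]{Soto} are covered, without the H\"older conditions imposed there on the operator and on $\rho$. Maxima and integrals along curves are covered as well.
\end{remark}

\begin{proof}
The likelihood is bounded and continuous on $c^s$. By Theorem \ref{th:main}, $\gamma^H(\Phi)\to\gamma^\infty(\Phi)$ for every bounded continuous $\Phi$, which proves the first claim. For $|\Phi|\le1$,
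\[
 \gamma^\infty(1)\,|\pi^H(\Phi)-\pi^\infty(\Phi)|\le|\gamma^H(\Phi)-\gamma^\infty(\Phi)|+|\gamma^H(1)-\gamma^\infty(1)| .
\]
The second claim follows, since a product of bounded Lipschitz functions is bounded and Lipschitz.
\end{proof}

\section{Deeper architectures}\label{se:deep}

Let $\bH=(H_1,\dots,H_L)$ be the widths of the hidden layers, and put $H_{L+1}=1$ and $H=\min_{\ell\le L}H_\ell$. Define $f_j^1(x)=u_j^\intercal x+a_j^1$ for $j\le H_1$, and
\[
 f_i^{\ell+1}=H_\ell^{-1/\alpha}\sum_{j\le H_\ell}V_{ij}^\ell\,\varphi(f_j^\ell)+a_i^{\ell+1}\qquad(1\le\ell\le L,\ i\le H_{\ell+1}).
\]
Superscripts $\ell$ label layers. All parameters are independent and symmetric $\alpha$-stable. The scale is $\sigma_u$ for the coordinates of the $u_j$, $\sigma_v$ for the $V^\ell_{ij}$, $\sigma_a$ for the hidden biases and $\sigma_b$ for the output bias. The output is $f^{\bH}=f_1^{L+1}$. Its limit in finite-dimensional distributions as $H\to\infty$ is denoted by $f^\infty$.

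\begin{theorem}\label{th:deep}
Let $\alpha\in(0,2)$, $d,L\in\N$, $0\le s<\lambda^L$ and $0<p<\alpha$. Put
\[
 \kappa_L=\lambda^{L-1}\Bigl(1-\frac s{\lambda^L}\Bigr)\min\Bigl\{\frac1\alpha-\frac12,\ \frac1{2\alpha},\ \frac{1-\beta}\alpha\Bigr\}.
\]
\begin{enumerate}[(i)]
\item The process $f^\infty$ has a version in $c^s$ with $\E\|f^\infty\|_s^p<\infty$, and $\sup_{\bH}\E\|f^{\bH}\|_s^p<\infty$.
\item For each $\bH$ there is a coupling of $f^{\bH}$ and $f^\infty$ such that, for every $\epsilon>0$,
\[
 \bigl(\E\|f^{\bH}-f^\infty\|_s^p\bigr)^{1/p}\lesssim H^{-\kappa_L+\epsilon}.
\]
Consequently $\dist_s(f^{\bH},f^\infty)\lesssim H^{-(\alpha\wedge1)\kappa_L+\epsilon}$. Theorem \ref{th:main} (iii) and Theorem \ref{th:bayes} hold for $f^{\bH}$ in the range $s<\lambda^L$, the latter with $(\alpha\wedge1)\kappa_L$ in place of $\kappa$.
\item If $\lambda<1$ and $\varphi=\varphi_\lambda$ is given by \eqref{eq:weier}, then almost surely $f^\infty\notin C^t$ for every $t\in(\lambda^L,1]$.
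\end{enumerate}
\end{theorem}

\begin{remark}
No relation between the widths is assumed. For Lipschitz activations the exponent does not depend on the depth. If $\varphi$ is also bounded and $\alpha\ge1$, the exponent in the uniform norm is $1/\alpha-1/2$, the same as in Theorem \ref{th:main}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:deep} (i)]
Let $\nu_1$ be the law of $f_1^1$. Given $\nu_\ell$, let $\nu_{\ell+1}$ be the law of
\begin{equation}\label{eq:recursion}
 \sum_kA_kg_k\,\varphi(F_k)+a_1^{\ell+1},
\end{equation}
where the $F_k$ are independent samples from $\nu_\ell$. We claim that these laws are well defined and that
\begin{equation}\label{eq:apriori}
 \E\|f_j^\ell\|_t^p+\int\|F\|_t^p\,\nu_\ell(\mathrm dF)\lesssim1\qquad\text{for all }t<\lambda^{\ell-1},\ p<\alpha .
\end{equation}
This is clear for $\ell=1$. Assume it for $\ell$, and let $t'<\lambda^\ell$. Choose $\theta<\lambda$ and $t<\lambda^{\ell-1}$ with $\theta t>t'$, and then $r\in(\alpha,2]$ with $r(\theta\vee\beta)<\alpha$. By \eqref{eq:comp} and \eqref{eq:apriori}, the $r$-th moments of $\|\varphi(f_j^\ell)\|_{\theta t}$ and $\|\varphi(F_k)\|_{\theta t}$ are bounded. Proposition \ref{pr:moment} now gives the claim for $\ell+1$ and $t'$.

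We take $f^\infty\sim\nu_{L+1}$. Part (ii) will show that this is the finite-dimensional limit.
\end{proof}

In \eqref{eq:recursion} every amplitude has an input of its own, whereas in the finite network many connections share one neuron. We will let the most influential of these connections keep the neuron, and give independent inputs to all the others.

For each $\ell\le L$, $i\le H_{\ell+1}$ and $j\le H_\ell$, let $(A^\ell_{ijk})_{k\in\N}$ be an independent copy of $(H_\ell^{-1/\alpha}A_k)_k$. By \eqref{eq:lepage}, we may realize the weights as
\[
 H_\ell^{-1/\alpha}V_{ij}^\ell=\sum_kA_{ijk}^\ell\,g_{ijk}^\ell .
\]
For fixed $\ell$ and $i$, the points $(A^\ell_{ijk})_{j,k}$ form a Poisson process with the same intensity as $(A_k)_k$. Let $\cA_\ell$ be generated by the amplitudes of the layers $\ell,\dots,L$. Thus $\cA_{L+1}$ is trivial, and we write $\cA=\cA_1$.

We define \emph{influences} $w_j^\ell\ge0$ from the output downwards, starting with $w_1^{L+1}=1$. Given the $w_i^{\ell+1}$, put
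\[
 P_{ijk}^\ell=w_i^{\ell+1}A_{ijk}^\ell .
\]
Call $(i,j,k)$ \emph{selected} in layer $\ell$ if $P^\ell_{ijk}$ exceeds $H^{-1/\alpha}$ and is the largest of the numbers $(P^\ell_{i'jk'})_{i',k'}$. Almost surely each $j$ occurs in at most one selected triple. Let $w_j^\ell$ be the value of $P^\ell_{ijk}$ at that triple, and let $w_j^\ell=0$ if there is none. The selection and the $w^\ell_j$ are $\cA_\ell$-measurable. Finally, put $W_\ell=(\sum_j(w_j^\ell)^\alpha)^{1/\alpha}$.

\begin{lemma}\label{le:selection}
\begin{enumerate}[(i)]
\item If $\alpha<r<2\alpha$ and $\ell\le L$, then
\[
 \E\Bigl[\sum_{(i,j,k)\text{ not selected}}(P_{ijk}^\ell)^r\Bigm|\cA_{\ell+1}\Bigr]\lesssim H^{1-r/\alpha}(1+W_{\ell+1})^r .
\]
\item For all $\ell\le L+1$, $0<p<\alpha$ and $\epsilon>0$, we have $\E[W_\ell^p]\lesssim H^\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\cA_{\ell+1}$ and write $W=W_{\ell+1}$. For each $j$, the nonzero numbers among $(P^\ell_{ijk})_{i,k}$ form a Poisson process. Its number $N_j(z)$ of points above $z$ has mean $m(z)=H_\ell^{-1}(c_*W/z)^\alpha$. These processes are independent, and their union is distributed as $(WA_k)_k$.

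(i) We have $\E(N_j(z)-1)_+\le m(z)\wedge m(z)^2$. So the points that are not the largest for their $j$ contribute at most
\[
 H_\ell\int_0^\infty\bigl(m(z)\wedge m(z)^2\bigr)\,rz^{r-1}\ud z\lesssim H_\ell^{1-r/\alpha}W^r\le H^{1-r/\alpha}W^r .
\]
The integral converges at $0$ because $r>\alpha$, and at infinity because $r<2\alpha$. The points that do not exceed $H^{-1/\alpha}$ contribute
\[
 \int_0^{H^{-1/\alpha}}z^r\,\alpha(c_*W)^\alpha z^{-\alpha-1}\ud z\lesssim H^{1-r/\alpha}W^\alpha .
\]

(ii) We use downward induction from $W_{L+1}=1$. Let $r>\alpha$. Every nonzero $w_j^\ell$ exceeds $H^{-1/\alpha}$, so
\[
 W_\ell^\alpha\le H^{r/\alpha-1}\sum_{i,j,k}(P_{ijk}^\ell)^r .
\]
The sum is conditionally distributed as $W^rS_r$. If $r$ is so close to $\alpha$ that $pr/\alpha<\alpha$, then \eqref{eq:Sr} gives
\[
 \E[W_\ell^p]\lesssim H^{(r/\alpha-1)p/\alpha}\,\E[W_{\ell+1}^{pr/\alpha}] .
\]
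The claim follows from the induction hypothesis on taking $r-\alpha$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deep} (ii)]
\emph{Step 1: the coupling.} Let $\widetilde F^\ell_{ijk}\sim\nu_\ell$ be independent of each other and of everything above. Starting from $F_j^1=f_j^1$, define
\[
 F_{ijk}^\ell=\begin{cases}F_j^\ell&\text{if $(i,j,k)$ is selected},\\ \widetilde F_{ijk}^\ell&\text{otherwise},\end{cases}
 \qquad F_i^{\ell+1}=\sum_{j,k}A_{ijk}^\ell g_{ijk}^\ell\,\varphi(F_{ijk}^\ell)+a_i^{\ell+1}.
\]
We claim that the $F_j^\ell$, $j\le H_\ell$, are i.i.d.\ with law $\nu_\ell$, and are jointly independent of $\cA_\ell$.

This holds for $\ell=1$. Assume it for $\ell$. The arrays $g^\ell$, $\widetilde F^\ell$ and $a^{\ell+1}$ have not been used in building the $F_j^\ell$, so they are independent of $\cA$ and $(F_j^\ell)_j$ together. The selection is $\cA_\ell$-measurable and uses each $j$ at most once. Hence, given $\cA_\ell$, $g^\ell$ and $a^{\ell+1}$, the array $(F^\ell_{ijk})_{i,j,k}$ is i.i.d.\ with law $\nu_\ell$. It follows that this array, $A^\ell$, $g^\ell$, $a^{\ell+1}$ and $\cA_{\ell+1}$ are mutually independent. Comparing with \eqref{eq:recursion} gives the claim for $\ell+1$; the order of summation is immaterial by Lemma \ref{le:gauss}.

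We may therefore set $f^\infty=F_1^{L+1}$.

\emph{Step 2: the error in $L^q$.} Fix $q\in[2,\infty)$ and $r\in(\alpha,2]$ with $r<2\alpha$ and $r\beta<\alpha$, and put $\gamma=1/\alpha-1/r$. Write $\E_\cA$ for the conditional expectation given $\cA$, and let
\[
 D_\ell=\sum_j(w_j^\ell)^r\,\E_\cA\|f_j^\ell-F_j^\ell\|_{L^q}^r,\qquad e_\ell=\bigl(\E[D_\ell^{p/r}]\bigr)^{1/p}.
\]
We have
\[
 f_i^{\ell+1}-F_i^{\ell+1}=\sum_{j,k}A_{ijk}^\ell g_{ijk}^\ell\bigl(\varphi(f_j^\ell)-\varphi(F_{ijk}^\ell)\bigr),
\]
and $g^\ell$ is independent of $\cA$ and the functions in brackets together. Lemma \ref{le:gauss} gives
\begin{equation}\label{eq:D}
 D_{\ell+1}\lesssim\sum_{i,j,k}(P_{ijk}^\ell)^r\,\E_\cA\|\varphi(f_j^\ell)-\varphi(F_{ijk}^\ell)\|_{L^q}^r .
\end{equation}

By \eqref{eq:phi}, $|\varphi(x)-\varphi(y)|\lesssim\tau^\lambda+\tau^{\lambda-1}|x-y|$, uniformly in $\tau\in(0,1]$. Also $\sum_j(w_j^\ell)^r\le W_\ell^r$. So the selected triples contribute $\lesssim\tau^{\lambda r}W_\ell^r+\tau^{(\lambda-1)r}D_\ell$ to \eqref{eq:D}.

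Since $r\beta<\alpha$, the $r$-th moments of $\|\varphi(f_j^\ell)\|_0$ and $\|\varphi(\widetilde F^\ell_{ijk})\|_0$ are bounded by \eqref{eq:apriori}. The other triples thus contribute at most a constant times
\[
 \Lambda_\ell=\sum_{(i,j,k)\text{ not selected}}(P_{ijk}^\ell)^r\bigl(1+\E_\cA\|\varphi(f_j^\ell)\|_0^r\bigr).
\]
The last factor depends only on the amplitudes of the layers below $\ell$. It is therefore independent of $\cA_\ell$, and it has bounded mean. Conditioning first on $\cA_\ell$ and then using Lemma \ref{le:selection} (i), we get
\[
 \E[\Lambda_\ell\mid\cA_{\ell+1}]\lesssim H^{-\gamma r}(1+W_{\ell+1})^r .
\]
By Jensen's inequality and Lemma \ref{le:selection} (ii), $(\E[\Lambda_\ell^{p/r}])^{1/p}\lesssim H^{-\gamma+\epsilon}$.

Combining the two contributions, and using Lemma \ref{le:selection} (ii) for $W_\ell$, we arrive at
\[
 e_{\ell+1}\lesssim\tau^{\lambda-1}e_\ell+H^\epsilon(\tau^\lambda+H^{-\gamma})\qquad\text{for all }\tau\in(0,1].
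\]
As $e_1=0$, letting $\tau\to0$ gives $e_2\lesssim H^{-\gamma+\epsilon}$. For $\ell\ge2$ we take $\tau=H^{-\gamma\lambda^{\ell-2}}$ and obtain inductively $e_{\ell+1}\lesssim H^{-\gamma\lambda^{\ell-1}+\epsilon}$. Since $w_1^{L+1}=1$, Jensen's inequality yields
\begin{equation}\label{eq:Lq}
 \bigl(\E\|f^{\bH}-f^\infty\|_{L^q}^p\bigr)^{1/p}\le e_{L+1}\lesssim H^{-\gamma\lambda^{L-1}+\epsilon}.
\end{equation}

\emph{Step 3: interpolation.} Let $t\in(s,\lambda^L)$, and apply Lemma \ref{le:interp} to $f^{\bH}-f^\infty$ with $h=H^{-\gamma\lambda^{L-1}/(t+d/q)}$. By \eqref{eq:apriori} and \eqref{eq:Lq},
\[
 \bigl(\E\|f^{\bH}-f^\infty\|_s^p\bigr)^{1/p}\lesssim H^{\epsilon-\gamma\lambda^{L-1}(t-s)/(t+d/q)} .
\]
The supremum of $\gamma$ over the admissible $r$ is the minimum in the definition of $\kappa_L$. Taking $\gamma$ close to it, $t$ close to $\lambda^L$ and $q$ large proves the coupling estimate.

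For $p<\alpha\wedge1$ we have $\dist_s(f^{\bH},f^\infty)\le2\,\E\|f^{\bH}-f^\infty\|_s^p$, and taking $p$ close to $\alpha\wedge1$ gives the bound on $\dist_s$. The proofs of Theorem \ref{th:main} (iii) and Theorem \ref{th:bayes} then apply unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deep} (iii)]
Let $0<|z|\le1$. Parseval's identity, restricted to the frequency with $1\le2^k|z|<2$, gives $\int_0^{2\pi}|\varphi(y+z)-\varphi(y)|^2\ud y\gtrsim|z|^{2\lambda}$. Since also $|\varphi(y+z)-\varphi(y)|\lesssim|z|^\lambda$, it follows that
\begin{equation}\label{eq:rough}
 \int_0^{2\pi}|\varphi(y+z)-\varphi(y)|^\alpha\ud y\gtrsim|z|^{\lambda\alpha}.
\end{equation}

For $F\sim\nu_\ell$, the increment $Z=F(x)-F(0)$ has a law $\mathcal S_\alpha(\varsigma_\ell(x))$. Here $\varsigma_1(x)\approx|x|$, and $\varsigma_\ell(x)\to0$ as $x\to0$ by continuity. For $\ell\le L$, the function $F$ is the sum of a bias and an independent function, and the bias does not enter $Z$. Modulo $2\pi$, the bias has a density that is bounded away from zero. So for small $x$, \eqref{eq:lepage} and \eqref{eq:rough} give
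\[
 \varsigma_{\ell+1}(x)^\alpha=\sigma_v^\alpha\,\E|\varphi(F(0)+Z)-\varphi(F(0))|^\alpha\gtrsim\E\bigl[|Z|^{\lambda\alpha}\mathbf 1(|Z|\le1)\bigr]\gtrsim\varsigma_\ell(x)^{\lambda\alpha}.
\]
Thus $\varsigma_{L+1}(x)\gtrsim|x|^{\lambda^L}$. For $t>\lambda^L$ and any $M<\infty$,
\[
 \P([f^\infty]_t\le M)\le\P\bigl(|f^\infty(x)-f^\infty(0)|\le M|x|^t\bigr)\lesssim M|x|^{t-\lambda^L},
\]
and the right-hand side tends to $0$ as $x\to0$.
\end{proof}

\appendix
\section{Properties of H\"older spaces}\label{ap:holder}

\begin{lemma}\label{le:interp}
Let $0\le s<t\le1$ and $1\le q<\infty$. Then, uniformly in $h\in(0,1]$ and $f\in C^t$,
\[
 \|f\|_s\lesssim h^{-s-d/q}\|f\|_{L^q(K)}+h^{t-s}\|f\|_t .
\]
\end{lemma}

\begin{proof}
Comparing $f(x)$ with its average over $K\cap B(x,h)$ gives $\|f\|_0\lesssim h^{-d/q}\|f\|_{L^q}+h^t[f]_t$. For $s>0$, treating $|x-y|\ge h$ and $|x-y|<h$ separately gives $[f]_s\le2h^{-s}\|f\|_0+h^{t-s}[f]_t$.
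\end{proof}

A function in $C^t$ extends to $\R^d$ through the nearest-point projection onto $K$. Its mollifications converge uniformly and stay bounded in $C^t$, so the lemma shows that $C^t\subset c^s$ for $s<t$. Polynomials are dense in $c^s$, and the norm is determined by countably many point evaluations. Hence $c^s$ is separable and its Borel $\sigma$-field is generated by the evaluations. A process with sample functions in $c^s$ is therefore a Borel random element, whose law is determined by its finite-dimensional distributions.

Finally, let $\cU\subset K$ be open, $0<s<t\le1$ and $0<p<\infty$. Since $|x|^{(t-s)p-d}$ is locally integrable,
\begin{equation}\label{eq:embed}
 \|f\|_{W^{s,p}(\cU)}:=\|f\|_{L^p(\cU)}+\Bigl(\int_{\cU\times\cU}\frac{|f(x)-f(y)|^p}{|x-y|^{sp+d}}\ud x\ud y\Bigr)^{1/p}\lesssim\|f\|_t .
\end{equation}

\section{Auxiliary Gaussian estimates}\label{ap:aux}

Both estimates are standard, and we include their short proofs.

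\begin{lemma}\label{le:gauss}
Let $0\le s<t\le1$ and $0<r\le2\le q<\infty$. Let $y_j\in C^t$ be deterministic with $\sum_j\|y_j\|_t^2<\infty$. Then $X=\sum_jg_jy_j$ converges in $c^s$, almost surely and unconditionally in mean square. Moreover,
\[
 \E\|X\|_s^r\lesssim\sum_j\|y_j\|_t^r\qquad\text{and}\qquad\E\|X\|_{L^q}^r\lesssim\sum_j\|y_j\|_{L^q}^r .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^r}$, it suffices to treat $r=2$. Consider first a finite sum, and put $M^2=\sum_j\|y_j\|_t^2$. Choose $t'\in(s,t)$ and $m\ge2$ with $t'-d/m>s$. Gaussianity gives $\E|X(x)|^m\lesssim M^m$ and $\E|X(x)-X(y)|^m\lesssim M^m|x-y|^{tm}$. Hence $\E\|X\|_{W^{t',m}}^m\lesssim M^m$ on the open cube. There $W^{t',m}$ embeds continuously into $C^{t'-d/m}$ \cite[Theorems 5.4 and 8.2]{DPV}, which proves the first bound. The second follows from
\[
 \E\|X\|_{L^q}^q=\E|g|^q\,\Bigl\|\sum_jy_j^2\Bigr\|_{L^{q/2}}^{q/2}\lesssim\Bigl(\sum_j\|y_j\|_{L^q}^2\Bigr)^{q/2}.
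\]
The first bound shows that the infinite series converges unconditionally in mean square, so both bounds extend to it. Almost sure convergence follows from the It\^o-Nisio theorem \cite[Theorem 2.4]{LT}.
\end{proof}

\begin{lemma}\label{le:ball}
Let $X$ be a centered Gaussian vector in a Hilbert space, with covariance $\Sigma\neq0$ of finite rank. Then for every $z$,
\[
 \P\bigl(\|X-z\|^2\le\tfrac12\tr\Sigma\bigr)\le\exp\Bigl(-\frac{(\tr\Sigma)^2}{16\tr(\Sigma^2)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varkappa_i$ be the eigenvalues of $\Sigma$. For $\theta>0$, integrating coordinate by coordinate gives
\[
 \E e^{-\theta\|X-z\|^2}\le\prod_i(1+2\theta\varkappa_i)^{-1/2}\le\exp\bigl(-\theta\tr\Sigma+\theta^2\tr(\Sigma^2)\bigr).
\]
Now apply Markov's inequality with $\theta=\tr\Sigma/(4\tr(\Sigma^2))$.
\end{proof}

\end{document}
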